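\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\large{\bf Global existence and optimal decay rates for the discrete Boltzmann equation: removing the Shizuta--Kawashima condition}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
The classical stability theory for Maxwellians of the discrete Boltzmann equation requires the Shizuta--Kawashima condition, which fails already for the Broadwell models in two and three dimensions. We remove this condition. For every discrete velocity model in every dimension, small localized perturbations of a positive Maxwellian give global solutions that return to equilibrium. The data are only assumed to be bounded and measurable. The optimal $L^2$ decay rate is $t^{-\kappa/4}$, where $\kappa\geq1$ is the least affine dimension of a set of velocities that carries a collision invariant. In a periodic box, for integer velocities, every small bounded perturbation converges exponentially to a freely streaming local Maxwellian. The existence and decay results also hold for non-symmetric dissipation. The proof reduces the problem to a time-weighted argument of one-dimensional type by decomposing the Green matrix over subsets of the velocities.
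\end{abstract}

\section{Introduction}
The discrete Boltzmann equation (see \cite{Ga,PI}) is the semilinear hyperbolic system
\begin{equation}\label{DB}
\partial_tF_i+v_i\cdot\nabla F_i=Q_i(F):=\sum_{j,k,l=1}^nA^{kl}_{ij}(F_kF_l-F_iF_j),\qquad 1\le i\le n.
\end{equation}
It models a gas whose particles move with finitely many distinct velocities $v_1,\dots,v_n\in\R^d$. The unknown $F_i(t,x)$ is the density of particles with velocity $v_i$ at time $t\geq0$ and position $x\in\R^d$. The rates satisfy $A^{kl}_{ij}=A^{kl}_{ji}=A^{ij}_{kl}\geq0$, and $(i,j;k,l)$ is called a collision when $A^{kl}_{ij}>0$. Collisions conserve momentum and energy and involve four different indices. We assume that each index occurs in some collision, since any other density decouples and is freely transported. The basic examples go back to Broadwell \cite{Br1,Br2}. One is the model with the $2d$ velocities $\pm e_1,\dots,\pm e_d$, $d\geq2$,
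\begin{equation}\label{Broadwell}
(\partial_t\pm\partial_{x_a})F_{\pm a}=\sum_{b=1}^d(F_{+b}F_{-b}-F_{+a}F_{-a}),\qquad 1\le a\le d.
\end{equation}
The other has the eight velocities $(\pm1,\pm1,\pm1)$.

A Maxwellian is a vector $M\in(0,\infty)^n$ with $M_iM_j=M_kM_l$ for every collision. For a constant Maxwellian, the substitution $F_i=M_i+\sqrt{M_i}f_i$ leads to the Cauchy problem
\begin{equation}\label{sys}
\left\{\begin{array}{l}
f_t+V(\nabla)f+Lf=\Gamma(f),\\[1mm]
f(0,x)=f_0(x),
\end{array}\right.
\end{equation}
where $V(\xi)=\mathrm{diag}(v_1\cdot\xi,\dots,v_n\cdot\xi)$, $L$ is a nonnegative matrix and $\Gamma$ is quadratic. We ask whether small solutions exist for all time and tend to zero.

\subsection{Known results}
In one space dimension, \eqref{DB} is globally solvable for large data, see \cite{NM,Be,Bo1}. In higher dimensions, global solutions near vacuum were obtained by Kawashima \cite{K1} for the six-velocity Broadwell model and by Bony \cite{Bo2} for general models. See \cite{BF} for the difficulties with large data, and \cite{SA} for recent work on a boundary value problem in a rectangle.

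The theory near a Maxwellian is due to Kawashima \cite{K2} and Shizuta and Kawashima \cite{SK}. They imposed the condition
\begin{equation}\tag{SK}
\text{no vector in $\ker L$ is an eigenvector of $V(\xi)$ for any $\xi\neq0$.}
\end{equation}
Under (SK), data that are small in a Sobolev space $H^s\subset L^\infty$ give global solutions, which decay in $L^2$ like $t^{-d/4}$ if the data are also small in $L^1$. The condition has to be checked model by model. This was done for Cabannes' models with 14 and 32 velocities in \cite{SK,KWMS}. It fails for both Broadwell models above.

Condition (SK) has since become the standard hypothesis for partially dissipative systems, see \cite{Y,BHN,XK}. Without it, Beauchard and Zuazua \cite{BZ} described the large-time behavior of linear systems. The nonlinear theorems in \cite{BZ,MN,QW} require special structure and do not give the stability of Maxwellians for \eqref{DB}. For the planar model \eqref{Broadwell}, Radkevich \cite{R} studied global solutions of Sobolev regularity and the progressive waves generated by the collision term. The stabilization of periodic perturbations of that model is discussed in \cite{RVF}, where the Fourier modes on certain lines are identified as the obstruction. We know of no stability theorem for general multidimensional models without (SK).

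\subsection{Main results}
We treat \eqref{sys} under the following hypothesis, in which $L$ need not be symmetric and the velocities need not be distinct.
\begin{itemize}
\item[(H)] There are $\nu>0$ and a subspace $\cN\neq\{0\}$ of $\R^n$ such that, with $P$ the orthogonal projection onto $\cN^\perp$, the real matrix $L$ satisfies
$$L=PLP,\qquad \langle La,a\rangle\geq\nu|Pa|^2\quad(a\in\R^n).$$
Moreover, $\Gamma\in C^2(\R^n;\cN^\perp)$, $\Gamma(0)=0$ and $\Gamma'(0)=0$.
\end{itemize}
Let $\cS$ be the family of sets $S\subset\{1,\dots,n\}$ such that some nonzero vector of $\cN$ vanishes outside $S$. Put
$$W_S:=\mathrm{span}\{v_j-v_k:\ j,k\in S\},\qquad \kappa:=\min_{S\in\cS}\dim W_S.$$
A vector with support $S$ is an eigenvector of $V(\xi)$ exactly when $\xi\perp W_S$. Hence (SK) means $\kappa=d$. In the Appendix we check that \eqref{DB} always satisfies (H) with $\kappa\geq1$, and that $\kappa$ does not depend on $M$.

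We use the Wiener amalgam spaces $X^p$, $1\le p\le\infty$, with norms
$$\|f\|_{X^p}:=\Big\|\big(\|f\|_{L^\infty(B_k)}\big)_{k\in\Z^d}\Big\|_{\ell^p},\qquad B_k:=k+[0,1)^d.$$
Thus $X^p\subset L^p\cap L^\infty$, and $X^1$ contains every measurable function with $|f(x)|\le C(1+|x|)^{-s}$, $s>d$. By a solution we mean a measurable function, bounded on $[0,t]\times\R^d$ for each $t$, which satisfies the equations integrated along the characteristics.

\begin{thm}\label{thm1}
Assume {\rm(H)} and $\kappa\geq1$. There is $\delta_0>0$ such that, whenever $\|f_0\|_{X^1}\le\delta_0$, problem \eqref{sys} has a unique global solution, and
\begin{equation}\label{X2}
\|f(t)\|_{X^2}\lesssim\|f_0\|_{X^1}(1+t)^{-\frac\kappa4},\qquad t\geq0.
\end{equation}
\end{thm}

\begin{rem}
The condition $\kappa\geq1$ is necessary for decay. If $\kappa=0$, some $\phi\in\cN\setminus\{0\}$ is supported on indices with a common velocity $v$, and then $\langle f(t,x),\phi\rangle=\langle f_0(x-tv),\phi\rangle$.
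\end{rem}

The next theorem gives the $L^p$ rates and shows that \eqref{X2} is sharp for every system.

\begin{thm}\label{thm2}
If $\delta_0$ is small enough, the solution of Theorem \ref{thm1} satisfies
\begin{equation}\label{Lp}
\|f(t)\|_{L^p}\lesssim\|f_0\|_{X^1}(1+t)^{-\frac\kappa2(1-\frac1p)},\qquad 2\le p\le\infty.
\end{equation}
Let $\phi\in\cN$ be a unit vector vanishing outside a set $S$ with $\dim W_S=\kappa$, and let $g\in X^1$ satisfy $\int\langle g,\phi\rangle\,dx\neq0$. Then there is $c_g>0$ such that, for $f_0=\varepsilon g$ and all small $\varepsilon>0$,
\begin{equation}\label{lower}
\|f(t)\|_{L^2}\geq c_g\,\varepsilon\,(1+t)^{-\frac\kappa4},\qquad t\geq0.
\end{equation}
\end{thm}

Together with the Appendix, these theorems answer the question for \eqref{DB}.

\begin{cor}\label{cor1}
Let $M$ be any Maxwellian of any model \eqref{DB}. If $\|F(0)-M\|_{X^1}$ is sufficiently small, then the solution is global and positive, and
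$$\|F(t)-M\|_{L^p}\lesssim\|F(0)-M\|_{X^1}(1+t)^{-\frac\kappa2(1-\frac1p)},\qquad 2\le p\le\infty,$$
where $1\le\kappa\le d$. The optimal $L^2$ rate is $t^{-1/4}$ for \eqref{Broadwell} in every dimension, and $t^{-1/2}$ for the eight-velocity model.
\end{cor}

\begin{rem}
When $\kappa=d$, we obtain the rate of \cite{K2,SK} without any regularity of the data. In that case the two results complement each other, since the existence theorem of \cite{K2,SK} needs no localization beyond $H^s$.
\end{rem}

On the torus $\T^d=\R^d/\Z^d$, the failure of (SK) can produce infinitely many undamped modes. Stability still holds.

\begin{thm}\label{thm3}
Assume {\rm(H)} and $v_1,\dots,v_n\in\Z^d$. If $f_0\in L^\infty(\T^d)$ is sufficiently small, then \eqref{sys} has a unique global solution, and $\|f(t)\|_{L^\infty}\lesssim\|f_0\|_{L^\infty}$. In the case of \eqref{DB}, there is moreover a function $\mathcal M$ such that $\mathcal M_i(t,x)=\mathcal M_i(0,x-tv_i)$, the vector $\mathcal M(t,x)$ is a Maxwellian for every $t$ and almost every $x$, and
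$$\|F(t)-\mathcal M(t)\|_{L^\infty(\T^d)}\lesssim e^{-ct}\|F(0)-M\|_{L^\infty(\T^d)}.$$
\end{thm}

\begin{rem}
The limit is periodic in time and need not be stationary. For \eqref{Broadwell} with $d=2$, multiplying $M_{+1}$ and $M_{+2}$ by the same positive function of $x_1+x_2-t$ gives an exact solution of this form.
\end{rem}

Our starting point is the work of Mori, Xu and Kawashima \cite{MXK} on the Timoshenko system on the line. They replace spectral analysis by a frequency-wise energy inequality, which allows non-symmetric dissipation. The resulting rate $t^{-1/4}$ is too slow for a general quadratic term. They close the estimate by extracting a further factor $t^{-1/2}$ from the form of the nonlinearity and splitting the Duhamel integral at $t/2$. Under (SK), a gain of this kind for sources in the range of the dissipation appears in \cite{BHN}.

We show that, in any dimension, a discrete velocity model is never worse than this one-dimensional situation. The difficulty is that the weakly damped frequencies fill neighborhoods of the subspaces $W_S^\perp$, $S\in\cS$, which are unbounded and intersect each other. A direct Fourier estimate therefore loses derivatives, and the borderline case $\kappa=1$ leaves no room to recover them by interpolation. Instead we split the Green matrix, by inclusion and exclusion, according to the set of velocities that a particle has used. Each piece is a square integrable density on a moving affine subspace. Its decay follows from an energy estimate for the resolvent in which the reciprocals of the large frequencies are treated as complex parameters. The separation of singular waves from a kinetic Green function is familiar from Liu and Yu \cite{LY}. There these waves decay exponentially, while here they determine the rate.

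Sect.~\ref{sec2} collects three tools. Theorem \ref{thm1} is proved in Sect.~\ref{sec3}, Theorem \ref{thm2} in Sect.~\ref{sec4}, and Theorem \ref{thm3} in Sect.~\ref{sec5}. Sect.~\ref{sec6} (Appendix) verifies the hypotheses for kinetic models.

We write $A\lesssim B$ for $A\le CB$. Unless indicated otherwise, the positive constants $C,c$ depend only on the system. The Hermitian product on $\C^n$ is $\langle\cdot,\cdot\rangle$, and $|\cdot|$ is the Euclidean or operator norm. We identify $\cN$ with its complexification. For a set $T$ of indices, $\C^T$ is the space of vectors vanishing outside $T$, and $a_T=\mathbf 1_Ta$ is the projection of $a$ onto it. The orthogonal projection of $\R^d$ onto $W_S$ is $\pi_S$. Lebesgue measure on the subspace $\{0\}$ means the unit mass, and $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\,dx$.

\section{Tools}\label{sec2}
For a finite matrix-valued measure $\mu$ on $\R^d$, let $[\mu]_q$ be the $\ell^q$ norm of the sequence $(|\mu|(B_k))_{k\in\Z^d}$. Part (i) below is Young's inequality for amalgams, see \cite{FS}.

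\begin{lem}\label{amalgam}
\begin{itemize}
\item[(i)] If $1+\frac1r=\frac1p+\frac1q$, then $\|\mu*g\|_{X^r}\le2^d[\mu]_q\|g\|_{X^p}$.
\item[(ii)] Let $\pi$ be the orthogonal projection onto a subspace $W\subset\R^d$, and let $b\in\R^d$. If $\hat\mu(\xi)=e^{-\ii b\cdot\xi}h(\pi\xi)$ with $h\in L^2(W)$, then $[\mu]_2\lesssim\|h\|_{L^2(W)}$, uniformly in $b$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The set $B_k-B_l$ is covered by the cubes $B_{k-l-e}$, $e\in\{0,1\}^d$. Hence
$$\|\mu*g\|_{L^\infty(B_k)}\le\sum_{e}\sum_l|\mu|(B_l)\,\|g\|_{L^\infty(B_{k-l-e})},$$
and Young's inequality on $\Z^d$ applies.

(ii) By uniqueness of the Fourier transform, $\mu$ is carried by $b+W$ and has density $\check h(\cdot-b)$ there, where $\check h$ is the inverse Fourier transform of $h$ on $W$. The sections $B_k\cap(b+W)$ have diameter at most $\sqrt d$, and so have uniformly bounded measure in $b+W$. Apply the Cauchy--Schwarz inequality on each section, sum over $k$, and use Plancherel's theorem on $W$.
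\end{proof}

The second lemma is the argument of LeVeque and Trefethen \cite{LT} for the Kreiss matrix theorem.

\begin{lem}\label{kreiss}
Let $\gamma\in\R$, and let $p(t)$ be a finite linear combination of functions $t^ke^{\beta t}$ with $\re\beta<\gamma$. Suppose that its Laplace transform $r(\lambda)$ has a denominator of degree at most $N$. Then
$$|p(t)|\le3N\,t^{-1}e^{\gamma t}\sup_{\re\lambda=\gamma}|r(\lambda)|,\qquad t>0.$$
\end{lem}
\begin{proof}
The real and imaginary parts of $\tau\mapsto r(\gamma+\ii\tau)$ are quotients of real polynomials of degree at most $2N$, without real poles. For each of them, $\R$ splits into at most $4N$ intervals of monotonicity. Therefore
$$\int_\R|r'(\gamma+\ii\tau)|\,d\tau\le16N\sup_{\re\lambda=\gamma}|r(\lambda)|.$$
Since $-r'$ is the Laplace transform of $tp(t)$, the inversion formula gives the claim.
\end{proof}

The last tool is a form of the Schwarz lemma.

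\begin{lem}\label{schwarz}
Let $H$ be a matrix function, holomorphic near the polydisc $D=\{z\in\C^J:|z_j|\le\delta\}$. Then, for $z\in D$,
$$\Big|\sum_{J'\subset J}(-1)^{|J\setminus J'|}H(z_{J'})\Big|\le2^{|J|}\sup_D|H|\prod_{j\in J}\frac{|z_j|}\delta.$$
\end{lem}
\begin{proof}
The sum vanishes when $z_j=0$ for some $j\in J$. Its quotient by $\prod_{j\in J}z_j$ is thus holomorphic, and the maximum principle applies in each variable.
\end{proof}

\section{Global-in-time existence}\label{sec3}
Put $\Phi(\xi)=\ii V(\xi)+L$. For $T\subset\{1,\dots,n\}$, let $\Phi_T(\xi)$ be the operator $\mathbf 1_T\Phi(\xi)$ on $\C^T$, and define
$$\hat G_T(t,\xi)=e^{-t\Phi_T(\xi)}\mathbf 1_T,\qquad G_\emptyset=0,\qquad G=G_{\{1,\dots,n\}}.$$
Iterating Duhamel's formula around free transport shows that $G_T(t)$ is a matrix-valued measure of total variation at most $Ce^{Ct}$. We use the same symbol for convolution with it. Problem \eqref{sys} is equivalent to
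\begin{equation}\label{duhamel}
f(t)=G(t)f_0+\mathcal D[f](t),\qquad\mathcal D[f](t):=\int_0^tG(t-s)P\,\Gamma(f(s))\,ds,
\end{equation}
where time integrals are taken pointwise in $x$. Since $\Gamma$ is locally Lipschitz, solutions are unique by Gronwall's inequality in $L^\infty$. We also record that $u(t)=e^{-t\Phi_T(\xi)}a$, $a\in\C^T$, satisfies
\begin{equation}\label{energy}
2\nu|Pu|^2\le-\frac d{dt}|u|^2=2\re\langle Lu,u\rangle\le2|L|\,|Pu|^2.
\end{equation}

By inclusion and exclusion,
\begin{equation}\label{decomp}
G=\sum_{S\neq\emptyset}K_S,\qquad\text{where}\quad K_S:=\sum_{T\subset S}(-1)^{|S\setminus T|}G_T.
\end{equation}
Fix a nonempty set $S$. We describe $K_S$ by a dissipation rate and a weight:
\begin{align*}
\rho_S(\xi)&:=\min\Big(\{1\}\cup\{|\pi_{S'}\xi|^2:\ S'\in\cS,\ S'\subset S\}\Big),\\
m_S(\xi)&:=\sum_{k\in S}\prod_{j\in S}\big(1+|(v_j-v_k)\cdot\xi|\big)^{-1}.
\end{align*}
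For $\lambda\in\C$ we write $\lambda_j:=\lambda+\ii v_j\cdot\xi$. The next three lemmas use only (H), with no condition on $\kappa$.

\begin{lem}[The dissipation for the kernel of $L$]\label{lem1}
For all $\lambda\in\C$, $\xi\in\R^d$ and $a\in\C^S$,
$$\rho_S(\xi)|a|^2\lesssim|Pa|^2+|(\lambda+\ii V(\xi))a|^2.$$
\end{lem}
\begin{proof}
We may suppose that $r:=\rho_S(\xi)^{1/2}\in(0,1]$. There is $C_*\geq1$ such that
$$|\pi_{S'}\xi|\le C_*\max_{j,k\in S'}|(v_j-v_k)\cdot\xi|$$
for all $\xi$ and all nonempty $S'$. Take $S'=\{j\in S:|\lambda_j|\le r/(4C_*)\}$. If $S'$ is nonempty, then $|\pi_{S'}\xi|\le r/2$, because $|(v_j-v_k)\cdot\xi|=|\lambda_j-\lambda_k|$. By the definition of $\rho_S$, it follows that $S'\notin\cS$. So in all cases $P$ is injective on $\C^{S'}$. As there are finitely many possible sets $S'$,
$$|a_{S'}|\lesssim|Pa_{S'}|\le|Pa|+|a_{S\setminus S'}|.$$
The choice of $S'$ also gives $r|a_{S\setminus S'}|\le4C_*|(\lambda+\ii V(\xi))a|$. Since $r\le1$, these two bounds prove the lemma.
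\end{proof}

In the resolvent equation $\lambda_jh_j=(g-Lh)_j$, we now replace some of the numbers $1/\lambda_j$ by free complex parameters $z_j$. The value $z_j=0$ deletes the velocity $v_j$.

\begin{lem}[The energy estimate for the resolvent]\label{lem2}
There are $\delta\in(0,1]$ and $c_0>0$ with the following property. Let $I,J\subset S$ be disjoint, let $|z_j|\le\delta$ for $j\in J$, and suppose that
\begin{equation}\label{half}
\re\lambda\geq\alpha-c_0\rho_S(\xi),\qquad0<\alpha\le1.
\end{equation}
Then for each $g\in\C^n$ the system
\begin{equation}\label{res}
\lambda_jh_j=(g-Lh)_j\quad(j\in I),\qquad h_j=z_j(g-Lh)_j\quad(j\in J)
\end{equation}
has a unique solution $h=H_I(z)g$ in $\C^{I\cup J}$, and
\begin{equation}\label{Hbound}
|H_I(z)|\lesssim\alpha^{-1},\qquad|H_I(z)P|\lesssim\alpha^{-1/2}.
\end{equation}
\end{lem}
\begin{proof}
Choose $\delta\le1$ with $\delta|L|\le1/2$ and $2\delta|L|^2\le\nu/4$. Let $h$ solve \eqref{res}, and put $a=h_I$, $b=h_J$. From $|b|\le\delta|g-Lh|$ and $|Lh|\le|L|(|Pa|+|b|)$ we get
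\begin{equation}\label{far}
|g-Lh|\le2(|g|+|L||Pa|),\qquad|b|\le2\delta(|g|+|L||Pa|).
\end{equation}
Since $L=PL$, it follows that
$$|\langle Lb,a\rangle|\le|L||b||Pa|\le|g||Pa|+\frac\nu4|Pa|^2\le\frac1\nu|g|^2+\frac\nu2|Pa|^2.$$
Multiply the equation with index $j\in I$ by $\overline{h_j}$, sum, and take the real part. This gives
\begin{equation}\label{e1}
\re\lambda\,|a|^2+\frac\nu2|Pa|^2\le|\langle g,a\rangle|+\frac1\nu|g|^2.
\end{equation}
On the other hand, $(\lambda+\ii V(\xi))a=(g-Lh)_I$. So Lemma \ref{lem1} and \eqref{far} yield
\begin{equation}\label{e2}
\rho_S(\xi)|a|^2\le C_1(|Pa|^2+|g|^2).
\end{equation}
Set $c_0=\nu/(4C_1)$, and add $c_0$ times \eqref{e2} to \eqref{e1}. By \eqref{half},
$$\alpha|a|^2+\frac\nu4|Pa|^2\le|\langle g,a\rangle|+C|g|^2.$$
Hence $|a|\lesssim\alpha^{-1}|g|$. If $g=Pg$, then $|\langle g,a\rangle|\le|g||Pa|$, and we get $|a|\lesssim\alpha^{-1/2}|g|$. By \eqref{far}, $b$ obeys the same bounds. In particular $g=0$ forces $h=0$, so the square system \eqref{res} is uniquely solvable.
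\end{proof}

\begin{lem}[The pointwise bound for $\hat K_S$]\label{lem3}
For $t\geq1$, $\xi\in\R^d$ and $\sigma\in\{0,1\}$, with $P^0$ the identity,
$$|\hat K_S(t,\xi)P^\sigma|\lesssim t^{-\sigma/2}\,m_S(\xi)\,e^{-c_0\rho_S(\xi)t}.$$
\end{lem}
\begin{proof}
Fix $\xi$. Lemma \ref{lem2} with $I=T\subset S$ and $J=\emptyset$ shows that the eigenvalues of $-\Phi_T(\xi)$ have real part at most $-c_0\rho_S(\xi)$. The Laplace transform of $\hat K_S(\cdot,\xi)$ is
$$R(\lambda)=\sum_{T\subset S}(-1)^{|S\setminus T|}(\lambda+\Phi_T(\xi))^{-1}\mathbf 1_T.$$
Its entries are rational functions with denominators of degree at most $n2^n$.

Fix $\lambda$ satisfying \eqref{half}. Let $J=\{j\in S:|\lambda_j|\geq1/\delta\}$, and define $z^*\in\C^J$ by $z^*_j=1/\lambda_j$. For $I\subset S\setminus J$, the function $H_I$ is holomorphic near the closed polydisc of radius $\delta$, by Cramer's rule. For $J'\subset J$, system \eqref{res} shows that
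$$H_I(z^*_{J'})=(\lambda+\Phi_{I\cup J'}(\xi))^{-1}\mathbf 1_{I\cup J'}.$$
Consequently,
$$R(\lambda)=\sum_{I\subset S\setminus J}(-1)^{|S\setminus(I\cup J)|}\sum_{J'\subset J}(-1)^{|J\setminus J'|}H_I(z^*_{J'}).$$
Apply Lemma \ref{schwarz} to $H_IP^\sigma$ and use \eqref{Hbound}. Since $|\lambda_j|\geq1$ on $J$ and $|\lambda_j|<1/\delta$ on $S\setminus J$, we obtain
$$|R(\lambda)P^\sigma|\lesssim\alpha^{-1+\sigma/2}\prod_{j\in J}|\lambda_j|^{-1}\lesssim\alpha^{-1+\sigma/2}\prod_{j\in S}(1+|\lambda_j|)^{-1}.$$
If $k\in S$ minimizes $|\lambda_k|$, then $|(v_j-v_k)\cdot\xi|\le2|\lambda_j|$ for all $j\in S$. Therefore
$$|R(\lambda)P^\sigma|\lesssim\alpha^{-1+\sigma/2}m_S(\xi)$$
uniformly in the half-plane \eqref{half}. It remains to apply Lemma \ref{kreiss} to each entry, with $\alpha=1/t$ and $\gamma=1/t-c_0\rho_S(\xi)$.
\end{proof}

The weight $m_S$ allows us to return to physical space without losing derivatives.

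\begin{prop}\label{linear}
Let $\kappa\geq1$ and $\sigma\in\{0,1\}$. If $(p,r)$ is one of $(1,2)$, $(2,\infty)$, $(1,\infty)$, then
$$\|G(t)P^\sigma g\|_{X^r}\lesssim(1+t)^{-\frac\kappa2(\frac1p-\frac1r)-\frac\sigma2}\|g\|_{X^p},\qquad t\geq0.$$
\end{prop}
\begin{proof}
We first show that, for a fixed subspace $U\subset W_S$ with orthogonal projection $\pi_U$,
\begin{equation}\label{gauss}
\int_{W_S}m_S(\zeta)^2e^{-2c_0t|\pi_U\zeta|^2}d\zeta\lesssim t^{-\frac12\dim U}.
\end{equation}
It suffices to treat one term of $m_S$, with index $k$. The vectors $v_j-v_k$, $j\in S$, span $W_S$. So an orthonormal basis of $U$ can be completed to a basis of $W_S$ by some of these vectors. Take the scalar products of $\zeta$ with this basis as coordinates, and bound the unused factors of the product by $1$. The integral is then bounded by a constant times a product of $\dim U$ Gaussian integrals and of integrals $\int_\R(1+|y|)^{-2}dy$. This proves \eqref{gauss}.

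Next,
$$e^{-2c_0\rho_S(\zeta)t}\le e^{-2c_0t}+\sum_{S'\in\cS,\ S'\subset S}e^{-2c_0t|\pi_{S'}\zeta|^2}.$$
Use \eqref{gauss} with $U=\{0\}$ for the first term and $U=W_{S'}$ for the others. As $\dim W_{S'}\geq\kappa$, Lemma \ref{lem3} gives
\begin{equation}\label{KL2}
\|\hat K_S(t,\cdot)P^\sigma\|_{L^2(W_S)}\lesssim t^{-\frac\kappa4-\frac\sigma2},\qquad t\geq1.
\end{equation}
Fix $k\in S$. For $T\subset S$, the operator $\Phi_T(\xi)-\ii v_k\cdot\xi$ depends on $\xi$ only through the numbers $(v_j-v_k)\cdot\xi$, $j\in S$. Hence
\begin{equation}\label{flat}
e^{\ii tv_k\cdot\xi}\hat K_S(t,\xi)\quad\text{depends only on $t$ and $\pi_S\xi$.}
\end{equation}
Lemma \ref{amalgam}(ii), \eqref{KL2} and \eqref{decomp} now imply
$$[G(t)P^\sigma]_2\lesssim(1+t)^{-\frac\kappa4-\frac\sigma2}$$
for $t\geq1$. The same bound holds for $t\le1$, because $[G(t)]_2\le[G(t)]_1\le C$. Lemma \ref{amalgam}(i) gives the first two cases. The third follows from $G(t)P^\sigma=G(t/2)G(t/2)P^\sigma$.
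\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm1}.}}
We work in the Banach space of measurable functions with finite norm
$$\|f\|_*:=\sup_{t\geq0}(1+t)^{\kappa/4}\|f(t)\|_{X^2}.$$
If $\|f\|_*,\|\bar f\|_*\le1$, then $|f|,|\bar f|\le1$ and $|\Gamma(f)-\Gamma(\bar f)|\lesssim(|f|+|\bar f|)|f-\bar f|$. By the Cauchy--Schwarz inequality on $\Z^d$,
$$\|\Gamma(f(s))-\Gamma(\bar f(s))\|_{X^1}\lesssim(1+s)^{-\kappa/2}(\|f\|_*+\|\bar f\|_*)\|f-\bar f\|_*.$$
Splitting the time integral at $t/2$ and using $\kappa\geq1$, we have
\begin{align*}
&\int_0^t(1+t-s)^{-\frac\kappa4-\frac12}(1+s)^{-\frac\kappa2}ds\\
&\quad\lesssim(1+t)^{-\frac\kappa4-\frac12}\int_0^{t/2}(1+s)^{-\frac12}ds+(1+t)^{-\frac\kappa2}\int_{t/2}^t(1+t-s)^{-\frac34}ds\\
&\quad\lesssim(1+t)^{-\frac\kappa4}.
\end{align*}
Thus Proposition \ref{linear} gives $\|G(\cdot)f_0\|_*\le C_2\|f_0\|_{X^1}$ and
\begin{equation}\label{contr}
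\|\mathcal D[f]-\mathcal D[\bar f]\|_*\lesssim(\|f\|_*+\|\bar f\|_*)\|f-\bar f\|_*.
\end{equation}
Since $\mathcal D[0]=0$, the right side of \eqref{duhamel} defines a contraction of the ball $\|f\|_*\le2C_2\|f_0\|_{X^1}$ when $\delta_0$ is small. Its fixed point is the required solution. \hfill$\square$

\section{Optimal decay rates}\label{sec4}
\subsection{A lower bound for the linearized system}
The lower bound also follows from the energy identity, with no expansion of eigenvalues.

\begin{prop}\label{linlower}
Let $\phi$, $S$ and $g$ be as in Theorem \ref{thm2}. There is $c_g>0$ such that $\|G(t)g\|_{L^2}\geq2c_g(1+t)^{-\kappa/4}$ for all $t\geq0$.
\end{prop}
\begin{proof}
By \eqref{energy}, $|e^{-t\Phi(\eta)}|\le1$, and the entries of $Pe^{-t\Phi(\eta)}$ are square integrable over $t>0$. They are exponential polynomials, so they decay exponentially. Hence the measurable function
$$\Lambda(\eta):=\int_0^\infty|Pe^{-t\Phi(\eta)}|\,dt$$
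is finite for every $\eta\in\R^d$.

Let $\xi=\eta+\zeta$ with $\eta\in W_S^\perp$ and $\zeta\in W_S$. Put $E=e^{-t\Phi(\xi)}$ and $u(t)=E\phi$. Then
$$u(t)=e^{-t\Phi(\eta)}\phi-\ii\int_0^te^{-(t-s)\Phi(\eta)}V(\zeta)u(s)\,ds.$$
As $\phi\in\cN$ is an eigenvector of $\Phi(\eta)$, the first term is annihilated by $P$. Since $|u|\le1$, we get $|Pu(t)|\lesssim\Lambda(\eta)|\zeta|$, and \eqref{energy} gives
$$1-|E\phi|^2\lesssim\Lambda(\eta)^2|\zeta|^2t.$$
The matrix $B=\mathrm{Id}-E^*E$ satisfies $0\le B\le\mathrm{Id}$, so $|B\phi|^2\le\langle B\phi,\phi\rangle=1-|E\phi|^2$. It follows that
\begin{align}\label{low}
|E\hat g(\xi)|&\geq|\langle E\hat g(\xi),E\phi\rangle|=|\langle\hat g(\xi),\phi-B\phi\rangle|\nonumber\\
&\geq|\langle\hat g(\xi),\phi\rangle|-C\|g\|_{L^1}\Lambda(\eta)|\zeta|\sqrt t.
\end{align}
By continuity of $\hat g$, there are $\beta,r>0$ with $|\langle\hat g(\xi),\phi\rangle|\geq2\beta$ for $|\xi|\le2r$. Choose a set $\Omega\subset\{\eta\in W_S^\perp:|\eta|\le r\}$, of positive measure in $W_S^\perp$, on which $\Lambda$ is bounded. For a small $r'\in(0,r]$, \eqref{low} shows that $|E\hat g(\xi)|\geq\beta$ whenever $\eta\in\Omega$ and $|\zeta|\le r'(1+t)^{-1/2}$. The measure of this set of frequencies is a positive multiple of $(1+t)^{-\kappa/2}$. Plancherel's theorem finishes the proof.
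\end{proof}

\subsection{Time-weighted estimates}
\noindent\textbf{\textit{The proof of Theorem \ref{thm2}.}}
\underline{\textit{Step 1: Upper bounds.}}
Put $\varepsilon_0=\|f_0\|_{X^1}$ and
$$\mathcal E(t):=\sup_{0\le s\le t}(1+s)^{\kappa/2}\|f(s)\|_{L^\infty},$$
which is finite by \eqref{X2}. Since $\kappa\geq1$, \eqref{X2} also gives
$$\|\Gamma(f(s))\|_{X^1}\lesssim\varepsilon_0^2(1+s)^{-\frac12},\qquad\|\Gamma(f(s))\|_{X^2}\lesssim\varepsilon_0\,\mathcal E(t)(1+s)^{-\frac14-\frac\kappa2}$$
for $s\le t$. In \eqref{duhamel}, use Proposition \ref{linear} with $(p,r)=(1,\infty)$ on $[0,t/2]$ and with $(p,r)=(2,\infty)$ on $[t/2,t]$. Then
\begin{align*}
\|f(t)\|_{L^\infty}&\lesssim\varepsilon_0(1+t)^{-\frac\kappa2}+\varepsilon_0^2\int_0^{t/2}(1+t-s)^{-\frac\kappa2-\frac12}(1+s)^{-\frac12}ds\\
&\qquad+\varepsilon_0\,\mathcal E(t)\int_{t/2}^t(1+t-s)^{-\frac34}(1+s)^{-\frac14-\frac\kappa2}ds\\
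&\lesssim\big(\varepsilon_0+\varepsilon_0\,\mathcal E(t)\big)(1+t)^{-\frac\kappa2}.
\end{align*}
For small $\delta_0$ this implies $\mathcal E(t)\lesssim\varepsilon_0$. Interpolation with \eqref{X2} proves \eqref{Lp}.

\underline{\textit{Step 2: Lower bound.}}
For $f_0=\varepsilon g$, estimate \eqref{contr} with $\bar f=0$ gives
$$\|f(t)-\varepsilon G(t)g\|_{L^2}\lesssim\varepsilon^2\|g\|_{X^1}^2(1+t)^{-\kappa/4}.$$
Together with Proposition \ref{linlower}, this yields \eqref{lower} for small $\varepsilon$. \hfill$\square$

\section{The periodic problem}\label{sec5}
In this section $v_j\in\Z^d$, and $\|\cdot\|$ denotes the norm of $L^\infty(\T^d)$ or the operator norm on this space. Let $U(t)$ be free transport, $(U(t)g)_j(x)=g_j(x-tv_j)$. Note that $U(1)=\mathrm{Id}$.

\begin{lem}\label{gap}
For all $T\subset\{1,\dots,n\}$ and $\xi\in2\pi\Z^d$, we have $|\hat G_T(t,\xi)P|\lesssim e^{-ct}$.
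\end{lem}
\begin{proof}
Partition $T$ into the level sets $T_1,\dots,T_r$ of $j\mapsto v_j\cdot\xi\in2\pi\Z$. The space $Z=\bigoplus_b(\cN\cap\C^{T_b})$ is invariant under $V(\xi)$ and is annihilated by $L^*$. Hence its orthogonal complement $Y$ in $\C^T$ is invariant under $\Phi_T(\xi)$. Also $Y$ contains the range of $\mathbf 1_TP$, because $Z\subset\cN\cap\C^T$.

Let $a\in Y$. Each $a_{T_b}$ is orthogonal to $\cN\cap\C^{T_b}$, so $|a_{T_b}|\lesssim|Pa_{T_b}|$. The constant is independent of $\xi$, as there are finitely many sets of indices. By Parseval's identity in time,
$$|a|^2\lesssim\sum_b|Pa_{T_b}|^2=\int_0^1|Pe^{-\ii tV(\xi)}a|^2dt.$$
For $u(t)=e^{-t\Phi_T(\xi)}a$ and $t\le1$, Duhamel's formula gives $|u(t)-e^{-\ii tV(\xi)}a|\le|L|\int_0^1|Pu|\,ds$. With \eqref{energy}, we obtain
$$|a|^2\lesssim\int_0^1|Pu|^2dt\lesssim|a|^2-|u(1)|^2.$$
Thus $e^{-\Phi_T(\xi)}$ is a strict contraction on $Y$, uniformly in $\xi$, and the lemma follows by iteration.
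\end{proof}

\begin{prop}\label{torus}
There is a bounded projection $\Pi$ on $L^\infty(\T^d;\R^n)$ such that
$$\|G(t)\|\lesssim1,\qquad\|G(t)P\|+\|G(t)(\mathrm{Id}-\Pi)\|\lesssim e^{-ct}.$$
If $\psi=\Pi\psi$, then $PU(t)\psi=0$ for all $t\geq0$.
\end{prop}
\begin{proof}
We begin with $G(t)P$, and may assume $t\geq1$. For $\xi\in2\pi\Z^d$, Lemmas \ref{lem3} and \ref{gap} give
\begin{equation}\label{interp}
|\hat K_S(t,\xi)P|\lesssim\min\{m_S(\xi),e^{-ct}\}\le m_S(\xi)^{2/3}e^{-ct/3}.
\end{equation}
Since $W_S$ is spanned by integer vectors, its image $\T_S$ in $\T^d$ is a closed subtorus, with dual group $\T_S^*=2\pi\Z^d/(2\pi\Z^d\cap W_S^\perp)$. The weight $m_S$ is a function on $\T_S^*$. For each $k\in S$, choose a basis of $W_S$ among the vectors $v_j-v_k$. The scalar products with this basis map $\T_S^*$ injectively into $(2\pi\Z)^{\dim W_S}$. Hence $\sum_{\T_S^*}m_S^{4/3}<\infty$.

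By \eqref{flat} and \eqref{interp}, $e^{\ii tv_k\cdot\xi}\hat K_S(t,\xi)P$ is therefore a function on $\T_S^*$ with $\ell^2$ norm $O(e^{-ct/3})$. So the periodization of $K_S(t)P$ is a translate of a measure on $\T_S$ whose density is $O(e^{-ct/3})$ in $L^2(\T_S)\subset L^1(\T_S)$. Summing over $S$ and changing $c$, we get $\|G(t)P\|\lesssim e^{-ct}$.

Next, $U(1)=\mathrm{Id}$ and $L=PL$, so Duhamel's formula gives
$$G(t+1)-G(t)=G(t)\big(G(1)-U(1)\big)=-\int_0^1G(t+1-s)PL\,U(s)\,ds.$$
This operator has norm $O(e^{-ct})$. Thus $G(k)$ converges exponentially, as $k\to\infty$ through the integers, to an operator $\Pi$ with $G(1)\Pi=\Pi=\Pi^2$. The remaining bounds follow from $G(k)(\mathrm{Id}-\Pi)=G(k)-\Pi$ and the semigroup property.

If $\psi=\Pi\psi$, then $G(t)\psi$ is periodic in time. Applying \eqref{energy} to each Fourier coefficient gives $PG(t)\psi=0$. Hence $LG(t)\psi=0$ and $G(t)\psi=U(t)\psi$.
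\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm3}.}}
By Proposition \ref{torus}, estimate \eqref{contr} holds with $\|f\|_*$ replaced by $\sup_{t\geq0}\|f(t)\|$. The contraction argument then gives a global solution with $\|f(t)\|\lesssim\|f_0\|$.

Now consider \eqref{DB}, and define $\Theta:\R^n\to\R^n$ by
$$\Theta(a)_i=\sqrt{M_i}\big(e^{a_i/\sqrt{M_i}}-1\big)=a_i+O(a_i^2).$$
For small $f_0$, the map $\psi\mapsto\Pi f_0-\Pi(\Theta(\psi)-\psi)$ is a contraction of a ball of radius $C\|f_0\|$ in the range of $\Pi$. Its fixed point satisfies $\Pi\Theta(\psi)=\Pi f_0$. Put
$$\bar f(t)=\Theta(U(t)\psi),\qquad\mathcal M_i(t,x)=M_i+\sqrt{M_i}\,\bar f_i(t,x)=M_i\,e^{\psi_i(x-tv_i)/\sqrt{M_i}}.$$
Since $U(t)\psi$ takes values in $\cN$, formula \eqref{N} below shows that $\mathcal M(t,x)$ is a Maxwellian. It is also freely transported, so $\mathcal M$ solves \eqref{DB} and $\bar f$ solves \eqref{sys} with data $\Theta(\psi)$. The difference $h=f-\bar f$ satisfies $\Pi h(0)=0$. By \eqref{duhamel} and Proposition \ref{torus},
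$$\|h(t)\|\lesssim e^{-ct}\|f_0\|+\|f_0\|\int_0^te^{-c(t-s)}\|h(s)\|\,ds.$$
For small $\|f_0\|$, Gronwall's inequality gives $\|h(t)\|\lesssim e^{-ct/2}\|f_0\|$. \hfill$\square$

\section{Appendix}\label{sec6}
We first recall the classical computation (see \cite{Ga,K2}) which gives (H) for \eqref{DB}. Write $\tilde a_i=a_i/\sqrt{M_i}$ and, for a given collision, $\Delta\varphi=\varphi_i+\varphi_j-\varphi_k-\varphi_l$. A vector $\varphi$ is a collision invariant if $\Delta\varphi=0$ for every collision. The symmetries of the rates imply
$$\sum_i\varphi_iQ_i(F)=\frac14\sum_{i,j,k,l}A^{kl}_{ij}\,\Delta\varphi\,(F_kF_l-F_iF_j).$$
Taking $F_i=M_i(1+\tilde f_i)$ and $\varphi=\tilde a$, we find
\begin{align*}
\langle Lf,a\rangle&=\frac14\sum A^{kl}_{ij}M_iM_j\,\Delta\tilde f\,\Delta\tilde a,\\
\langle\Gamma(f),a\rangle&=\frac14\sum A^{kl}_{ij}M_iM_j\,(\tilde f_k\tilde f_l-\tilde f_i\tilde f_j)\,\Delta\tilde a.
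\end{align*}
So $L$ is symmetric and nonnegative, with kernel
\begin{equation}\label{N}
\cN=\{a\in\R^n:\ \tilde a\ \text{is a collision invariant}\},
\end{equation}
and $\Gamma$ takes values in $\cN^\perp$. Constants are invariants, so $\cN\neq\{0\}$ and (H) holds. Since $a$ and $\tilde a$ have the same support, $\kappa$ is independent of $M$.

\medskip
\noindent\textbf{\textit{The proof of Corollary \ref{cor1}.}}
The velocities are distinct, so $\kappa=0$ would require a nonzero invariant supported on a single index $i$. This is impossible, because $i$ occurs in a collision with three other indices. Hence $\kappa\geq1$, and Theorems \ref{thm1} and \ref{thm2} apply. Positivity follows from the smallness of $f$ in $L^\infty$.

For \eqref{Broadwell}, the invariant $\varphi_j=v_j\cdot e_1$ is supported on the velocities $\pm e_1$, so $\kappa=1$. In the eight-velocity model, the two diagonals of each face of the cube form a collision. Write an invariant as a polynomial of degree at most one in each component of $v$. These collisions force its terms of degree two and three to vanish, so it is affine. A nonzero affine function vanishes on at most four vertices, and a line contains at most two. Thus $\kappa\geq2$. The invariant $1+v_j\cdot e_1$ is supported on a face, so $\kappa=2$. \hfill$\square$

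\begin{rem}
Non-symmetric matrices $L$ arise for multiple collisions and reacting mixtures without detailed balance. Let $Q(F)=\sum_rk_rF^{y_r}(y'_r-y_r)$, with $k_r>0$ and multi-indices $y_r,y'_r$. Suppose that $M\in(0,\infty)^n$ is complex balanced in the sense of \cite{HJ}. This means that $J_r=k_rM^{y_r}$ satisfies $\sum_rJ_r(\chi(y'_r)-\chi(y_r))=0$ for every function $\chi$. With $\chi(y)=(y\cdot\tilde a)^2$ we get
$$\langle La,a\rangle=-\sum_rJ_r(y_r\cdot\tilde a)\big((y'_r-y_r)\cdot\tilde a\big)=\frac12\sum_rJ_r\big((y'_r-y_r)\cdot\tilde a\big)^2.$$
Let $\cN$ be the null space of this form. Then $L$ and $\Gamma$ take values in $\cN^\perp$, and $(L+L^*)\cN=0$, so $L=PLP$. Hence {\rm(H)} holds as soon as $\cN\neq\{0\}$.
\end{rem}

\end{document}
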